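\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Total Variation Central Limit Theorems for Entire Frequency Components of Subordinated Spherical Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the joint law of all $2l+1$ harmonic coefficients of degree $l$ of a Hermite transform of an isotropic Gaussian field on the sphere. For every Hermite order, and every angular power spectrum satisfying $C_{l+k}\le K\theta^kC_l$ with $\theta<1$, we determine up to constants the total variation distance between this law and the Gaussian one. The answer is an explicit functional of the bridge of the Marinucci--Peccati random walk on $\widehat{SO(3)}$. For $C_l\asymp(l+1)^\alpha e^{-\gamma l^\beta}$, the entire component is asymptotically Gaussian if and only if $\beta=1$ and $\alpha>-1$. Exponential decay is necessary for every spectrum. We also show that, under the same assumption, the ``no privileged path'' condition characterizes the Gaussianity of the coefficients uniformly in the azimuthal index.
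\end{abstract}

\section{Introduction}

\subsection{Framework and outline of the results}

Let $T$ be a centered, isotropic Gaussian field on $\mathbb S^2$, with unit variance and angular power spectrum $C_l>0$. Fix $q\ge2$, and let $H_q$ be the $q$th Hermite polynomial. Denote by $\overline T_l$ and $\overline T^{(q)}_l$ the $l$th frequency components of $T$ and $H_q(T)$, normalized to unit variance.

Marinucci and Peccati \cite[Theorems 3 and 5]{MP} characterized, through sums of Gaunt integrals, the asymptotic Gaussianity of one harmonic coefficient $a_{lm;q}$ of $H_q(T)$ with $m$ fixed, and of finitely many values of $\overline T_l^{(q)}$. They also introduced a random walk $(Z_p)$ on $\widehat{SO(3)}\simeq\mathbb N$, recalled in Section 2. Put
\[
\pi_l(a)=\max_{1\le p\le q-1}\PP(Z_p=a\mid Z_q=l).
\]
They proved that $\sup_a\pi_l(a)\to0$ is sufficient for the pointwise CLT when $q=2,3$, and conjectured this for all $q$.

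We consider instead the \textsl{entire} random function $\overline T_l^{(q)}$, which lives in a space of dimension $2l+1$. Our regularity assumption is
\begin{equation}\tag{R}
C_{a+k}\le K\theta^kC_a\qquad(a,k\ge0)\quad\text{for some }K>0,\ \theta<1 .
\end{equation}
It holds, for instance, if $\limsup C_{a+1}/C_a<1$. The main result, Theorem \ref{main}, states that under (R), for every $q$,
\[
d_{TV}\big(\overline T^{(q)}_l,\overline T_l\big)\asymp\min(1,\cE_l),\qquad
\cE_l=l\,\Big(\sum_{a,b\ge0}\frac{\pi_l(a)^2\pi_l(b)^2}{a+b+1}\Big)^{1/2}.
\]
This gives both a necessary and sufficient condition and the exact rate. In the exponential case of \cite[Section 7.1]{MP}, where a pointwise CLT is obtained for $q=2$, the whole component is within $Kl^{-1/2}$ of a Gaussian one for every $q$, and this order is optimal. Theorem \ref{weak} identifies $\sup_a\pi_l(a)\to0$ as the exact condition for a weaker approximation of the whole component, in mean square.

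Two limitations should be stated. We do not prove the upper bound without (R), although we show that some exponential decay is necessary for every spectrum. For polynomials other than $H_q$ we prove only the upper bound.

\subsection{Motivations and earlier work}

Likelihoods, empirical spectra, maxima and nodal statistics at a given multipole depend on all the coefficients. A finite-dimensional CLT does not control them, whereas a total variation bound applies to all of them at once.

The closest earlier work is \cite{MP}. The full vector of coefficients has been studied for Poisson waves in \cite{BDMT}, in a smooth distance. In fixed dimension, optimal rates on Wiener chaos are given by cumulants; see \cite{NP15} and, for vectors, \cite{CCL}. Total variation CLTs in growing dimension are known for Wishart matrices and tensors \cite{BBH,DK}.

We borrow Stein kernels and iterated integration by parts from \cite{NP12,NP15}, a regularization argument in the style of \cite{BC}, and the Cotlar--Stein idea of almost orthogonality. The first-order Stein bound is here of size $(l\sum_a\pi_l(a)^2)^{1/2}$, which never tends to zero. We go past it by choosing, at each integration by parts, the frequency on which to integrate.

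\subsection{Plan}

Section 2 sets up the notation. Section 3 contains estimates on Clebsch--Gordan convolutions and on contractions. The two theorems are stated and proved in Section 4. Section 5 applies them to explicit spectra.

\section{Preliminaries on subordinated fields and random walks}

The measure $dx$ is the uniform probability on $\mathbb S^2$. The positive constants $K,c$ depend only on $q$ and on the spectrum, and may change from line to line. Estimates are meant for large $l$. We write $d=2l+1$, $\pi=\pi_l$ and $\cE=\cE_l$. Tensors carry the Hilbert--Schmidt norm $\|\cdot\|$, and $\|\cdot\|_p$ is the norm in $L^p(\PP)$.

Let $\Gamma_a=(2a+1)C_a/4\pi$, so that $\sum\Gamma_a=1$. The squared Clebsch--Gordan coefficients $c_{ab}^s=(C^{s0}_{a0b0})^2$ linearize products of Legendre polynomials: $P_aP_b=\sum_sc^s_{ab}P_s$. Let $A_1,A_2,\dots$ be independent with law $\Gamma$. Set $Z_1=A_1$, and let $Z_{p+1}=s$ with conditional probability $c^s_{Z_pA_{p+1}}$. Then $\widehat\Gamma_{p,s}=\PP(Z_p=s)$ is the coefficient of $P_s$ in $(\sum\Gamma_aP_a)^p$. For $1\le r\le q-1$ put
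\[
w_r(b,a)=\frac{\widehat\Gamma_{r,b}\,\widehat\Gamma_{q-r,a}\,c^l_{ba}}{\widehat\Gamma_{q,l}},\qquad
w_r(b)=\sum_{a\ge|l-b|}w_r(b,a)=\PP(Z_r=b\mid Z_q=l).
\]

Let $V_a$ be the space of real spherical harmonics of degree $a$, and let $\HH=\bigoplus V_a$. We realize $T(x)=I_1(e_x)$ with $e_x(y)=\sum_a\sqrt{(2a+1)\Gamma_a}\,P_a(x\cdot y)$, so that $H_q(T(x))=I_q(e_x^{\otimes q})$. For $f\in V_l$ define
\[
h(f)=(d/\widehat\Gamma_{q,l})^{1/2}\int f(x)\,e_x^{\otimes q}\,dx,\qquad X(f)=I_q(h(f))/\sqrt{q!}.
\]
The map $h$ is an equivariant isometry. For an orthonormal basis $(f_i)$ of $V_l$, the vector $X=(X(f_i))_{i\le d}$ has identity covariance, and $\overline T_l^{(q)}=d^{-1/2}\sum X_if_i$. Let $N$ be an independent standard Gaussian vector in $\R^d$. The distance to be estimated is
\[
\delta_l=d_{TV}(\overline T_l^{(q)},\overline T_l)=d_{TV}(X,N).
\]

We use the derivative $D$, the divergence $\delta$, and the following facts \cite[Chapter 2]{NP12}. A \textsl{polynomial} is a finite sum of Hilbert-valued multiple integrals. The factors $\HH$ of a kernel, which need not be symmetric, are its \textsl{legs}.
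\begin{itemize}
\item A product of two multiple integrals is the sum, over the partial pairings of their legs, of the integrals of the contractions. Also $\|I_n(\mathsf G)\|_2\le\sqrt{n!}\,\|\mathsf G\|$.
\item $I_n(\mathsf G)=\delta(I_{n-1}(\mathsf G))$, whichever leg is left out. For $U$ of degree at most $n$, $\|\delta(U)\|_2\le\sqrt{n+1}\,\|U\|_2$.
\item For $G$ of degree at most $n$ and $p\ge2$, $\|G\|_p\le(p-1)^{n/2}\|G\|_2$.
\end{itemize}

Let $M=I_k(\mathsf M)$, $k\le2q$, take values in operators from $\mathcal K$ to $\mathcal K'$. A \textsl{flattening} of $\mathsf M$ is the operator whose inputs are $\mathcal K$ and some of the legs, and whose outputs are $\mathcal K'$ and the other legs. If all flattenings have operator norm at most $\rho$, then
\begin{equation}\label{mult}
\|MG\|_2\le K(n+1)^K\rho\,\|G\|_2
\end{equation}
for every $\mathcal K\otimes\mathcal K''$-valued polynomial $G$ of degree at most $n$. Indeed, each term of the product formula applies a flattening to a kernel of $G$, and the combinatorial factors are polynomial in $n$. The input legs may be restricted to the frequencies on which $G$ depends.

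\section{Clebsch--Gordan convolutions and contractions}

Assumption (R) is in force in this section.

\subsection{Convolutions}

Put $g_a=\sqrt{a+1}\,C_a$, and let $g^{*p}$ denote its ordinary convolution powers.

\begin{lemma}\label{conv}
There is $\vartheta<1$ such that, for $1\le p\le q$ and $1\le r\le q-1$:
\begin{enumerate}
\item $\PP(A_1+\dots+A_p\ge s+k\mid Z_p=s)\le K(s+1)^q\vartheta^k$.
\item For $b\le l$, \ $w_r(b)\asymp w_r(b,l-b)\asymp g^{*r}(b)\,g^{*(q-r)}(l-b)/g^{*q}(l)$.
\item $w_r(b,a)\le K\vartheta^{a-|l-b|}\bar\pi(b)$, where $\bar\pi(b)=\pi(l-b)$ for $b\le l$ and $\bar\pi(b)=\vartheta^{b-l}\pi(0)$ for $b>l$. In particular $w_r(b)\le K\bar\pi(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We increase $\vartheta$ finitely many times to absorb polynomial factors. Let $\lambda_n=4^{-n}\binom{2n}n\asymp(n+1)^{-1/2}$, so that $g_a\asymp\lambda_a\Gamma_a$. By the Adams--Neumann formula, the nonzero coefficients with upper index $s$ are
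\[
c^s_{a+j,b+j}=\frac{2s+1}{2s+2j+1}\,\frac{\lambda_a\lambda_b\lambda_j}{\lambda_{s+j}}\le\frac{\lambda_a\lambda_b}{\lambda_s}=c^s_{ab}\qquad(a+b=s,\ j\ge0).
\]
The inequality holds because $(2n+1)\lambda_n$ increases.

Every composition of $s+k$ into $p$ parts dominates a composition of $s$, and each of the latter is dominated by at most $(k+1)^p$ of the former. Hence (R) gives $g^{*p}(s+k)\le K\vartheta^kg^{*p}(s)$. In the recursion
\[
\widehat\Gamma_{p+1,s}=\sum_{j\ge0}\sum_{a+b=s}\widehat\Gamma_{p,a+j}\,\Gamma_{b+j}\,c^s_{a+j,b+j},
\]
the term $j=0$ therefore dominates up to a constant, and induction on $p$ yields
\[
\widehat\Gamma_{p,s}\asymp g^{*p}(s)/\lambda_s,\qquad\widehat\Gamma_{p,s+k}\le K\vartheta^k\widehat\Gamma_{p,s}.
\]
Point 1 follows, since $\PP(\sum A_i=s+k)\le K(s+k+1)^{p/2}g^{*p}(s+k)$.

For $b\le l$ and $a=l-b+2j$ we have $c^l_{ba}\le\lambda_{b-j}\lambda_{l-b+j}/\lambda_l\le K\sqrt{1+j}\,c^l_{b,l-b}$. Thus $w_r(b,a)\le K\vartheta^{2j}w_r(b,l-b)$. For $b>l$, the bound $c^l_{ba}\le1$ gives $w_r(b,a)\le K\vartheta^{b-l+a}w_r(l,0)$. Points 2 and 3 follow, because $w_r(b,l-b)=w_{q-r}(l-b,b)\le\pi(l-b)$.
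\end{proof}

Let $B_*$ be the power of two in $(l/40q^2,\,l/20q^2]$. For $B=1,2,4,\dots,B_*/2$, the \textsl{low class} $B$ consists of the frequencies $a$ with $B\le a+1<2B$. The \textsl{top class} $B_*$ consists of those with $a+1\ge B_*$. Put
\[
\omega_B^2=\sum_{a\le2qB}\pi(a)^2\quad(B\text{ low}),\qquad
\omega_{B_*}^2=\omega_*^2=\sum_a\pi(a)^2,\qquad\varepsilon_B=l\omega_B^2/\sqrt B .
\]
By Lemma \ref{conv}, $\pi(b)\le K\vartheta^{b-l}\pi(l)$ for $b>l$. Expanding the squares and summing over $B$, we get
\begin{equation}\label{omega}
\sum_B\varepsilon_B^2\le K\cE^2,\qquad\omega_B^2\le K\cE\sqrt B/l,\qquad\cE\ge c\sqrt l\,\omega_*^2\ge c\,l^{-1/2}.
\end{equation}
Let $\mathcal S_B=\{b\ge l-2qB\}$ for low $B$, and $\mathcal S_{B_*}=\mathbb N$. Then $\sum_{b\in\mathcal S_B}\bar\pi(b)^2\le K\omega_B^2$.

\subsection{Contractions}

We regard $h$ as an invariant element of $V_l\otimes\HH^{\otimes q}$, and call the factor $V_l$ its \textsl{index}. Each leg decomposes according to its frequency. A set $S$ of legs also decomposes according to its total \textsl{spin}, with isotypic projections $\Pi_s^S$. These commute with the frequency projections.

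A spin never exceeds the sum of the frequencies. Consequently, on $h$ the $q$ frequencies add up to at least $l$, and if the legs outside $S$ have classes at most $B$, then the spin of $S$ lies in $\mathcal S_B$.

A \textsl{vertex} is a tensor $v=\chi h$, where $\chi$ is a function of the $q$ frequencies with $|\chi|\le K$. For any invariant tensor $k$, let $\|k\|_S$ be its operator norm from the legs $S$ to the index and the other legs. The operator $k^*k$ commutes with rotations, so its eigenspaces of spin $s$ have dimension at least $2s+1$. Therefore
\begin{equation}\label{schur}
\|k\|_S^2\le\sup_s\|\Pi_s^Sk\|^2/(2s+1).
\end{equation}
If $S$ consists of all the legs, this reads $\|k\|_S^2\le\|k\|^2/d$.

\begin{lemma}\label{vertex}
\begin{enumerate}
\item $\|\Pi_b^S\Pi_a^{S^c}h\|^2=d\,w_{|S|}(b,a)$. This point does not use (R).
\item Suppose that the vertex $v$ vanishes unless some leg of $S$ has class at least $B$. If $\Pi'$ is the identity or a spin projection on legs outside $S$, then
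\[
\|\Pi_s^S\Pi'v\|^2/(2s+1)\le K\|\Pi_s^S\Pi'h\|^2/B .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an invariant projection $\Pi$ on the legs $S$, write $k_\Pi(x\cdot y)=\langle\Pi e_x^{\otimes S},e_y^{\otimes S}\rangle$. If $\Pi'$ acts on $S^c$, then $\|\Pi\Pi'h\|^2$ is $d/\widehat\Gamma_{q,l}$ times the coefficient of $P_l$ in $k_\Pi k_{\Pi'}$. Fixing the frequencies gives $k_\Pi=\prod\Gamma_{a_i}P_{a_i}$, and fixing the spin $s$ retains the term in $P_s$. This proves point 1.

It also shows that, whatever $\Pi'$, the squared norm of $\Pi^S_s\Pi'h$ is distributed among the frequencies on $S$ according to the law of $(A_1,\dots,A_{|S|})$ given $Z_{|S|}=s$. Point 2 is trivial if $B\le4(2s+1)$. Otherwise the frequencies on $S$ add up to at least $s+B/2$. By Lemma \ref{conv}, this has conditional probability at most $KB^q\vartheta^{B/2}\le K/B$.
\end{proof}

In particular, if $S$ is a proper set of legs containing a top leg, then
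\begin{equation}\label{topleg}
\|v\|_S^2\le K\sup_s\bar\pi(s)\le K\omega_*,
\end{equation}
where the supremum may be restricted to the spins that occur in $v$.

A \textsl{pair} is the contraction of two vertices $v,v'$ along a bundle $E$ of $r$ legs, $1\le r\le q-1$, one of which is restricted to the top class. It has two indices and two sets $F,F'$ of free legs.

\begin{lemma}\label{pair}
\begin{enumerate}
\item If all free legs have classes at most $B$, the squared Hilbert--Schmidt norm of the pair is at most $Kl\omega_B^2$.
\item Take as inputs some free legs of classes at most $B$, one of them of class $B$. Take as outputs both indices and the other free legs, of classes at most $B'$, where $B'\ge B$. The squared operator norm is at most $Kl\omega_B\omega_{B'}/B$.
\item If one index is an input and the other an output, the squared operator norm is at most $K\omega_*$, however the free legs are divided.
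\end{enumerate}
\end{lemma}

\begin{proof}
1. The squared norm is $\tr(RR')$, where $R,R'$ are the operators $v^*v$ and $v'^*v'$ on $E$. By the argument for \eqref{schur} and by Lemma \ref{vertex}, it is at most
\[
\sum_{b\in\mathcal S_B}\frac{\|\Pi_b^Ev\|^2\,\|\Pi^E_bv'\|^2}{2b+1}\le K\frac{d^2}{B_*}\sum_{b\in\mathcal S_B}\bar\pi(b)^2 .
\]

2. Say the input of class $B$ belongs to $v$. Let $S,S'$ be the inputs of $v,v'$.

Suppose first that $S'\neq F'$. Apply $v$ from $S$. For low $B$ the spin of $S$ is at most $2qB$, so in all cases $\|v\|_S^2\le Kl\omega_B/B$ by Lemma \ref{vertex}. Then apply $v'$ from $E\cup S'$, whose spin lies in $\mathcal S_{B'}$. By \eqref{topleg}, its squared norm is at most $K\omega_{B'}$.

Suppose now that $S'=F'$. The spin $b$ of $E$ then lies in $\mathcal S_B$. By \eqref{schur} and Lemma \ref{vertex}, $\|\Pi^E_bv\|_S^2\le Kl\,w_r(b)/B$, and $\Pi_b^E\Pi_a^{F'}v'$ has squared norm at most $Kw_r(b,a)$ from all its legs. Let $t_a$ be the norm of the part of a unit input with spin $a$ on $F'$. By Lemma \ref{conv} and Cauchy--Schwarz, the image has norm at most
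\[
K\sqrt{l/B}\sum_{b\in\mathcal S_B}\bar\pi(b)\sum_{k\ge0}\vartheta^{k/2}\,t_{|l-b|+k}\le K\sqrt{l/B}\;\omega_B .
\]

3. Say the index of $v'$ is the input. The operator is $v'$, mapping into $E$ and its output legs, followed by $v$, mapping from $E$ and its input legs. Both factors are bounded. By \eqref{topleg}, one of them has squared norm at most $K\omega_*$, unless all of $F$ are inputs and all of $F'$ are outputs.

In that remaining case, the block from spin $a$ on $F$ to spin $a'$ on $F'$ has norm at most $K\sum_b\sqrt{w_r(b,a)w_r(b,a')}$. By Lemma \ref{conv}, this symmetric matrix has row sums at most $K\sup\bar\pi\le K\omega_*$. Schur's test concludes the proof, since $\omega_*\le K$.
\end{proof}

Let $\epsilon_x$ be the unit highest weight vector of the complexification of $V_l$ for the axis $x$. It is defined up to a phase, and $\int\epsilon_x\epsilon_x^*\,dx=\mathrm{Id}/d$.

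\begin{lemma}\label{triangle}
The part of a vertex with total frequency above $l+\sqrt l$ has norm at most $Ke^{-c\sqrt l}$. The same bound holds for the contraction of three vertices that are joined pairwise by bundles, each of total frequency at least $l/4q$.
\end{lemma}

\begin{proof}
The first claim is point 1 of Lemma \ref{conv}. Each vertex has norm at most $K\sqrt l$, so for the second claim we may discard those parts.

The squared norm is $d^3$ times the average, over $x_1,x_2,x_3$, of the squared norm of the contraction of the three tensors $v_i(\epsilon_{x_i})$. Two of the points, say $x$ and $y$, satisfy $x\cdot y\ge-1/2$. Fix the frequencies on the bundle joining them, with sum $n\ge l/4q$. Let $J_x$ be the angular momentum of this bundle about $x$, and $\Xi_x$ its spectral projection on $[n-\sqrt l,\infty)$.

The tensor $v(\epsilon_x)$ has total weight $l$, and its other legs carry at most $l+\sqrt l-n$. So it is fixed by $\Xi_x$. The transpose of $J_x$ is $J_{-x}$, so the contraction factors through $\Xi_{-x}\Xi_y$.

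The bundle is a subrepresentation of $(\mathbb C^2)^{\otimes2n}$. Let $p_y$ be the highest weight projection of $\mathbb C^2$, so that $\|p_{-x}p_y\|_{op}^2=(1-x\cdot y)/2\le3/4$. Then
\begin{align*}
\|\Xi_{-x}\Xi_y\|_{op}&\le e^{-8(n-\sqrt l)}\|e^{4J_{-x}}e^{4J_y}\|_{op}\\
&\le e^{8\sqrt l}\,\|(p_{-x}+e^{-4}p_x)(p_y+e^{-4}p_{-y})\|_{op}^{2n}\le e^{8\sqrt l}\,(0.93)^{2n}.\qedhere
\end{align*}
\end{proof}

\section{High-frequency CLTs for the entire component}

\begin{theorem}\label{main}
Fix $q\ge2$ and assume (R). Then, for all $l\ge1$,
\[
c\min(1,\cE_l)\le d_{TV}\big(\overline T_l^{(q)},\overline T_l\big)\le K\min(1,\cE_l).
\]
The upper bound remains true if $H_q$ is replaced by any polynomial of degree $q$, with $K$ depending also on the polynomial.
\end{theorem}

\begin{theorem}\label{weak}
Fix $q\ge2$ and assume (R). As $l\to\infty$, the following are equivalent:
\begin{enumerate}
\item $\sup_a\pi_l(a)\to0$;
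\item there are couplings with $\E\int(\overline T^{(q)}_l-\overline T_l)^2dx\to0$;
\item $X(f_l)$ converges in law to a standard Gaussian variable for every sequence of unit vectors $f_l\in V_l$;
\item the normalized coefficient $a_{ll;q}$ converges in law to a standard complex Gaussian variable.
\end{enumerate}
\end{theorem}

\subsection{A Stein kernel}

Multiply $h$ by the function $q\mathbf 1\{a_1\ge l/q\}/\#\{i:a_i\ge l/q\}$ of its frequencies. This gives a vertex $\tilde h$ whose symmetrization is $h$. Leaving out its first leg, define
\[
u_i=I_{q-1}(\tilde h(f_i))/\sqrt{q!},\qquad\tau_{ij}=\langle u_i,DX_j\rangle,\qquad\Delta=\tau-\mathrm{Id}.
\]
Then $X_i=\delta(u_i)$ and $\E\tau=\mathrm{Id}$. Call a pair \textsl{principal} if its bundle contains a leg of frequency at least $l/q$. By the product formula, $\Delta$ is a sum of at most $K$ integrals of principal pairs. Lemma \ref{pair} gives
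\begin{equation}\label{first}
\|\Delta\|_2^2\le Kl\omega_*^2 .
\end{equation}

Put $X_t=\sqrt t\,X+\sqrt{1-t}\,N$. Test functions $\phi$ are smooth, with derivatives of polynomial growth. Integration by parts gives
\begin{equation}\label{interp}
\E\phi(X)-\E\phi(N)=\frac12\int_0^1\E\langle\Delta,\nabla^2\phi(X_t)\rangle\,dt .
\end{equation}
For a polynomial $G$ of \textsl{order} $k$, that is, with values in $(\R^d)^{\otimes k}$, define
\[
\tn\phi=\sup_t\max_{0\le j\le\log l}l^{-5j}\|\nabla^j\phi(X_t)\|_2,\qquad
[G]=\sup_{t,\ \tn\phi\le1}\big|\E\langle G,\nabla^k\phi(X_t)\rangle\big| .
\]

Until the end of Section 4.3 we assume $\cE\le1$, so that $\omega_*\le Kl^{-1/4}$ by \eqref{omega}. For $G$ of degree at most $n$, the bounds \eqref{mult}, \eqref{topleg} and point 3 of Lemma \ref{pair} give
\begin{equation}\label{small}
\|\Delta G\|_2+\|\Delta^TG\|_2\le K(n+1)^Kl^{-1/8}\|G\|_2,\qquad
\Big\|\sum_iG_iu_i\Big\|_2\le K(n+1)^K\|G\|_2 .
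\end{equation}

\begin{lemma}\label{smooth}
If the order and the degree of $G$ are at most $n$, where $1\le n\le\log l$, then $[G]\le e^{Kn^2}\|G\|_2$.
\end{lemma}

\begin{proof}
Work on the Gaussian space over $\HH\oplus\R^d$, which includes $N$. The vector fields $u_i^t=(\sqrt t\,u_i,\sqrt{1-t}\,\mathbf e_i)$ satisfy $\langle u_i^t,DX_{t,j}\rangle=(\mathrm{Id}+t\Delta)_{ij}$. Let $M=-t\Delta^T$ act on the first factor $\R^d$, and let $G'=\sum_{j<50n}M^jG$. Since $(\mathrm{Id}+t\Delta)^TG'=G-M^{50n}G$,
\[
\E\langle G,\nabla^k\phi(X_t)\rangle=\E\Big\langle\delta\Big(\sum_iG'_iu_i^t\Big),\nabla^{k-1}\phi(X_t)\Big\rangle+\E\langle M^{50n}G,\nabla^k\phi(X_t)\rangle .
\]
We apply this identity $k$ times. All degrees stay below $Kn^2\le K\log^2l$. By \eqref{small}, each factor $M$ then multiplies norms by at most $l^{-1/10}$. So the last term is at most $\|G\|_2$, and the divergence has norm at most $K(n+1)^K\|G\|_2$. When no derivative is left, we use Cauchy--Schwarz.
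\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{key}
If (R) holds and $\cE\le1$, then $[\Delta]\le K\cE$. Hence $|\E\phi(X)-\E\phi(N)|\le K\cE\,\tn\phi$.
\end{proposition}

\begin{proof}
Below, $n$ bounds the orders and degrees. We shall always have $n\le K\log\log l$, so Lemma \ref{smooth} applies.

\medskip\noindent\textsl{Step 1: a free top leg.}
Let $\mathsf G$ be the contraction of a principal pair $(v_1,v_2)$, which has a free top leg, with a tensor $\mathsf U$ all of whose legs are low. We claim that its multiple integral satisfies
\begin{equation}\label{top}
[I(\mathsf G)]\le e^{Kn^2}\big(\omega_*\|\mathsf G\|+l^{-2}\|\mathsf U\|\big).
\end{equation}

Integrate by parts on the top leg. The order increases by one. By the product formula, we get at most $K(n+1)^K$ integrals, in whose kernels a new vertex $v_3$ is attached through that leg and possibly through others.

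Consider the part where the free legs of $v_3$ have total frequency at most $l/2q$. By Lemma \ref{triangle}, up to a negligible error each of the three vertices has total frequency at most $l+\sqrt l$. Let $s_i$ be the total frequency on the legs joining $v_3$ to $v_i$. The pair is principal and $\mathsf U$ has low legs, so
\[
s_1,s_2\le l+\sqrt l-l/q,\qquad s_1+s_2\ge l-l/2q-qB_* .
\]
Hence $s_1,s_2\ge l/4q$. By Lemma \ref{triangle}, this part has norm at most $Ke^{-c\sqrt l}\|\mathsf U\|$.

In the remaining part, $v_3$ has a free top leg. Split according to the first such leg and integrate by parts on it, which attaches a vertex $v_4$. Each resulting kernel is the image of $\mathsf G$ under the pair $(v_3,v_4)$, with a top leg among the inputs. By point 2 of Lemma \ref{pair} with $B=B'=B_*$, its norm is at most $K\omega_*\|\mathsf G\|$. Lemma \ref{smooth} now gives \eqref{top}.

\medskip\noindent\textsl{Step 2: a low leg.}
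Let $B$ be low. Let $\HH_B$ be the sum of the spaces $V_a$ in class $B$, and $D_B$ the derivative along $\HH_B$. Let $U$ be a polynomial with values in $\HH_B\otimes(\R^d)^{\otimes k}$ that depends only on classes at most $B$.

The fields $u_i$ take values in frequencies at least $l/q$. Hence $D_BX_i=\delta(D_Bu_i)$, and $U$ has no derivative in the directions where $u_i$ takes its values. Two integrations by parts give
\begin{equation}\label{two}
\E\langle\delta(U),\nabla^k\phi(X_t)\rangle=t\,\E\big\langle\langle U,Y^B\rangle_{\HH_B},\nabla^{k+2}\phi(X_t)\big\rangle,\qquad
Y^B_{ij}=\langle D_Bu_i,DX_j\rangle\in\HH_B .
\end{equation}

The kernels of $Y^B$ are principal pairs with one distinguished free leg of class $B$. Sort them by the highest class $B'\ge B$ among all their free legs, and by the first leg in that class. This gives $Y^B=\sum_{B'\ge B}Y^{B,B'}$, where each term is a sum of at most $K$ integrals of principal pairs. By \eqref{mult}, point 2 of Lemma \ref{pair} and \eqref{omega},
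\begin{equation}\label{cost}
\|\langle U,Y^{B,B'}\rangle\|_2\le K(n+1)^K\cE^{1/2}B'^{1/8}B^{-3/8}\|U\|_2 .
\end{equation}
The same bound holds for each kernel of this polynomial. For $B'=B_*$ we apply \eqref{top} to these kernels. As $\omega_*\le Kl^{-1/4}$ and $\cE\ge cl^{-1/2}$, we obtain
\begin{equation}\label{costtop}
[\langle U,Y^{B,B_*}\rangle]\le e^{Kn^2}\cE^{1/2}\,l^{-1/8}B^{-3/8}\|U\|_2 .
\end{equation}

\medskip\noindent\textsl{Step 3: induction on the classes.}
For low $B$, let $\mathcal P_B$ be the set of polynomials that depend only on classes at most $B$ and have zero conditional mean given the classes below $B$. Every $G\in\mathcal P_B$ equals $\delta(U)$, with $U$ as in Step 2 and $\|U\|_2\le\|G\|_2$. Indeed, take $U=D_B\mathsf N_B^{-1}G$, where $\mathsf N_B$ is the number operator of $\HH_B$. Moreover, $\langle U,Y^{B,B'}\rangle\in\mathcal P_{B'}$ whenever $B<B'<B_*$.

Put $b_j=2^{(3/2)^j}$. Let $\Theta_j$ be the least constant such that
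\[
[G]\le\Theta_jB^{-1/6}\|G\|_2
\]
for every low $B\ge b_j$ and every $G\in\mathcal P_B$ of order and degree at most $2q(j+2)$. For $j\ge K\log\log l$ there is no such $B$, so $\Theta_j=0$.

For such a $G$, use \eqref{two} and split the sum over $B'$ into three ranges.
\begin{itemize}
\item For low $B'\le B^{3/2}$, use Lemma \ref{smooth} and \eqref{cost}.
\item For low $B'>B^{3/2}$ we have $B'\ge b_{j+1}$; use the definition of $\Theta_{j+1}$ and \eqref{cost}.
\item For $B'=B_*$, use \eqref{costtop}.
\end{itemize}
This gives
\[
[G]\le e^{K(j+1)^2}B^{-3/8}\Big(B^{3/16}+\Theta_{j+1}\sum_{B'}B'^{-1/24}+1\Big)\|G\|_2 .
\]
Therefore $\Theta_j\le e^{K(j+1)^2}(b_j^{-1/48}+\Theta_{j+1})$. Since $b_j$ grows doubly exponentially,
\begin{equation}\label{theta}
\Theta_0\le\sum_{j\ge0}e^{K(j+1)^3}b_j^{-1/48}\le K .
\end{equation}

\medskip\noindent\textsl{Step 4: summation.}
Sort the kernels of $\Delta$ by the highest class of their free legs, and by the first leg in that class. This gives
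\[
\Delta=\Delta^*+\sum_{B\text{ low}}\delta(U^B).
\]
The kernels of $\Delta^*$ have a free top leg. Like $Y^{B,B}$, the polynomial $U^B$ is a sum of at most $K$ integrals of pairs with a distinguished leg of class $B$ and no free leg of higher class.

By \eqref{top} with $\mathsf U=1$ and point 1 of Lemma \ref{pair}, $[\Delta^*]\le K(\sqrt l\,\omega_*^2+l^{-2})\le K\cE$.

To the other terms we apply \eqref{two}. Lemma \ref{pair} and \eqref{omega} give $\|U^B\|_2\le K\cE^{1/2}B^{1/4}$. So by \eqref{cost}, \eqref{costtop} and \eqref{theta},
\[
\sum_{B<B'}[\langle U^B,Y^{B,B'}\rangle]\le K\cE\sum_{B<B'}B^{-1/8}B'^{-1/24}+K\cE\,l^{-1/8}\sum_BB^{-1/8}\le K\cE .
\]

There remains the sum $\sum_B\langle U^B,Y^{B,B}\rangle=U^*Y$. Here $U=\bigoplus U^B$ and $Y=\bigoplus Y^{B,B}$ are viewed as random operators from $(\R^d)^{\otimes2}$ to $\bigoplus\HH_B$. By Lemma \ref{pair}, $\|Y^{B,B}\|_2^2\le K\varepsilon_B\sqrt B$, and the flattenings of $Y^{B',B'}$ have squared norm at most $K\varepsilon_{B'}/\sqrt{B'}$. Thus \eqref{mult} gives
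\[
\|YY^*\|_2^2\le2\sum_{B\le B'}\|Y^{B',B'}(Y^{B,B})^*\|_2^2\le K\sum_{B\le B'}\varepsilon_B\varepsilon_{B'}\sqrt{B/B'}\le K\sum_B\varepsilon_B^2\le K\cE^2 .
\]
The same estimate holds for $UU^*$. Hence
\[
\|U^*Y\|_2^2=\E\tr(UU^*YY^*)\le\|UU^*\|_2\,\|YY^*\|_2\le K\cE^2 .
\]
Lemma \ref{smooth} gives $[U^*Y]\le K\cE$. This proves $[\Delta]\le K\cE$, and the last assertion follows from \eqref{interp}.
\end{proof}

\subsection{The upper bound}

We may assume that $\cE\le1$ and that $l$ is large. Let $f$ be smooth with compact support and $|f|\le1$. Put $\sigma=l^{-4}$ and $\phi(z)=\E f(z+\sigma N)$. Then $\|\nabla^k\phi\|\le\sqrt{k!}\,\sigma^{-k}$, so $\tn\phi\le1$. Proposition \ref{key} gives $|\E\phi(X)-\E\phi(N)|\le K\cE$. Also $|\E\phi(N)-\E f(N)|\le Kd\sigma^2$. It remains to compare $\E\phi(X)$ with $\E f(X)$.

By \eqref{small},
\[
\E\tr(\Delta^T\Delta)^8=\sum_i\|(\Delta^T\Delta)^4\mathbf e_i\|_2^2\le K/l .
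\]
Let $\zeta\in[0,1]$ be a fixed smooth function of $\tr(\Delta^T\Delta)^8$, equal to $1$ below $2^{-17}$ and to $0$ above $2^{-16}$. Then $\E(1-\zeta)\le K/l$, and $\|\Delta\|_{op}\le1/2$ where $\zeta\ne0$. For every $z$,
\[
\E[\zeta\,\partial_jf(X+z)]=\E\Big[f(X+z)\,\delta\Big(\zeta\sum_i(\tau^{-1})_{ji}u_i\Big)\Big].
\]
Use $\delta(Gu_i)=GX_i-\langle DG,u_i\rangle$, and the fact that $X$, $u$ and $D\Delta$ have $L^2$ norms at most $K\sqrt l$. The divergence then has $L^1$ norm at most $Kl^2$. Consequently
\[
|\E\phi(X)-\E f(X)|\le2\E(1-\zeta)+Kl^2\sigma d\le K/l .
\]
Since $\cE\ge cl^{-1/2}$, we conclude that $\delta_l\le K\cE$.

Now replace $H_q$ by a polynomial of degree $q$. We have $\langle e_x,1\rangle=\sqrt{\Gamma_0}$, and the variance is at least that of the leading Hermite term. So the kernel of order $j$ of the normalized coefficient vector is a bounded multiple of $h$, with $q-j$ legs contracted against the constant function $1$.

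Define $u$ chaos by chaos. Again $X_i=\delta(u_i)$ and $\E\tau=\mathrm{Id}$. In all estimates, count the contracted legs as free legs of frequency $0$ that are never chosen for integration by parts. Contraction against a unit vector increases neither Hilbert--Schmidt nor operator norms. Hence Sections 4.1--4.3 apply unchanged. \hfill$\square$

\subsection{The lower bound}

Let $\kappa\in V_l^{\otimes4}$ be the fourth cumulant tensor of $X$, extended multilinearly to complex vectors. The next two lemmas do not use (R).

\begin{lemma}\label{beam}
For $1\le r\le q-1$, put $m_a=w_r(a,l-a)$, $0\le a\le l$. Then
\[
\|\kappa\|^2\ge\frac{d^2}{16}\sum_{a,b}\frac{m_a^2m_b^2}{2a+2b+1},\qquad
\E|X(\epsilon_x)|^4-2\ge\frac14\sum_am_a^2 .
\]
\end{lemma}

\begin{proof}
For symmetric kernels $k,k'$ of order $q$, one has \cite{NR}
\[
(2q)!\,\|k\tilde\otimes k'\|^2=q!^2\sum_{j=0}^q\binom qj^2\|k\otimes_jk'\|^2 .
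\]
Together with the product formula, this gives, for real $f,f'$,
\[
\kappa(f,f,f',f')\ge\|h(f)\otimes_rh(f')\|^2=\tr(R(f)R(f')).
\]
Here $R(f)$ is the partial trace of $h(f)h(f)^*$ over the last $q-r$ legs. Put $R_x=R(\Re\epsilon_x)+R(\Im\epsilon_x)$, so that $R_x\ge\frac12R(\epsilon_x)$. Then
\[
k(x,y):=\kappa(\epsilon_x,\bar\epsilon_x,\epsilon_y,\bar\epsilon_y)\ge\tr(R_xR_y)\ge0 .
\]

The closed span of the tensors $e_x^{\otimes r}$ embeds equivariantly in $L^2(\mathbb S^2)$, so it contains each spin at most once. The component of $h(\epsilon_x)$ with spins $(a,l-a)$ has weight $l$. It is therefore a product of two highest weight vectors, and its squared norm is $m_a$ by Lemma \ref{vertex}. Hence
\[
R_x':=\sum_a\Pi_aR_x\Pi_a\ge\frac12\sum_am_a\,p_{a,x},
\]
where $p_{a,x}$ projects onto the highest weight vector of spin $a$. One has $\tr(p_{a,x}p_{a,y})=(\frac{1+x\cdot y}2)^{2a}$.

The map $R\mapsto\sum_a\Pi_aR\Pi_a$ is an orthogonal projection. So $\E|X(\epsilon_x)|^4-2=k(x,x)\ge\tr(R_x'^2)$, which gives the second inequality. For the same reason,
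\[
\iint k^2\ge\Big\|\int R_x\otimes R_x\,dx\Big\|^2\ge\Big\|\int R'_x\otimes R'_x\,dx\Big\|^2
\ge\frac1{16}\int_0^1\Big(\sum_am_a^2s^{2a}\Big)^2ds .
\]
Finally, every matrix $M$ satisfies $\int|\epsilon_x^*M\epsilon_x|^2dx\le\int\|M\epsilon_x\|^2dx=\|M\|^2/d$. Applying this in $x$ and in $y$ gives $\iint k^2\le\|\kappa\|^2/d^2$.
\end{proof}

In particular $\kappa\ne0$. Let $Q=\langle\kappa,\mathbf H_4\rangle/\|\kappa\|$, where $\mathbf H_4$ is the fourth Hermite tensor on $\R^d$. Then
\[
\E Q(N)=0,\qquad\E Q(N)^2=24,\qquad\E Q(X)=\|\kappa\|.
\]

\begin{lemma}\label{moments}
There is $\delta_0>0$ such that $\delta_l\le\delta_0$ implies $\sup_t\|Q(X_t)\|_6\le K$ and $\|\kappa\|\le K\sqrt{\delta_l}$.
\end{lemma}

\begin{proof}
The variable $Q(X_t)$ has degree at most $4q$. By hypercontractivity and the Paley--Zygmund inequality, $|Q(X_t)|\ge\|Q(X_t)\|_2/2$ with probability at least some $c_0>0$. Since $d_{TV}(X_t,N)\le\delta_l$, the variable $|Q(N)|$ exceeds the same level with probability at least $c_0/2$ when $\delta_l\le c_0/2$. Chebyshev's inequality then bounds $\|Q(X_t)\|_2$, and hence $\|Q(X_t)\|_6$. For the last claim, couple $X$ and $N$ so that they differ with probability $\delta_l$, and use Cauchy--Schwarz.
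\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The kernel $1/(a+b+1)$ is positive definite and has positive entries. So Lemmas \ref{conv} and \ref{beam}, with the triangle inequality over $r$, give $\cE\le K\|\kappa\|$. Since $\kappa\neq0$, every $\delta_l$ is positive. We may therefore assume that $l$ is large and that $\delta_l$ is below a small constant. Then Lemma \ref{moments} applies and gives $\cE\le1$.

For $M\ge1$, let $\phi=Q-M\sin(Q/M)$. As $|\phi|\le|Q|^3/6M^2$, we have $\|\phi(X_t)\|_2\le K/M^2$. The derivatives of $Q$ at $z$ have norm at most $K(d+\|z\|^2)^2$. By the chain rule and hypercontractivity, for $1\le k\le\log l$,
\[
\|\nabla^k\phi(X_t)\|_2\le(Kk)^{Kk}d^{2k}\le l^{3k}.
\]
So $\tn\phi\le K(M^{-2}+l^{-1})$. By Proposition \ref{key},
\[
c\,\cE\le\E Q(X)-\E Q(N)\le2M\delta_l+K\cE\,(M^{-2}+l^{-1}).
\]
Choosing $M$ to be a large constant gives $\delta_l\ge c\,\cE$.
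\end{proof}

\subsection{Mean-square approximation}

\begin{proof}[Proof of Theorem \ref{weak}]
$1\Rightarrow2$. For a centered law with Stein kernel $\tau_0$, the squared quadratic Wasserstein distance to $N$ is at most $\E\|\tau_0-\mathrm{Id}\|^2$ \cite{LNP}. Apply this to $X_t$, whose Stein kernel is $\E[\mathrm{Id}+t\Delta\mid X_t]$, and let $t\uparrow1$. By \eqref{first}, there is a coupling with
\[
\E\|X-N\|^2/d\le K\omega_*^2\le K\sup_a\pi(a).
\]
The left side is the quantity in point 2.

$2\Rightarrow3$. Apply one independent uniform rotation to both coupled fields. This preserves their laws. By Schur's lemma, the covariance of $X-N$ becomes $d^{-1}\E\|X-N\|^2$ times the identity.

$3\Rightarrow4$. This is the Cram\'er--Wold theorem.

$4\Rightarrow1$. Up to a phase and a conjugation, the coefficient is $X(\epsilon_x)$ with $x$ the north pole. Its fourth moment converges to $2$ by hypercontractivity. Lemmas \ref{beam} and \ref{conv} give $\omega_*\to0$.
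\end{proof}

\section{Application: algebraic, exponential and faster decay}

\subsection{Exponential decay is necessary}

The next result holds for every positive spectrum. It parallels a theorem of Foss and Korshunov \cite{FK} on convolutions of heavy tails, and it extends the negative result of \cite[Section 7.2]{MP} to all $q$, for the forms of Gaussianity considered here.

\begin{proposition}\label{expo}
Suppose that $\delta_l\to0$, or that one of points 2--4 of Theorem \ref{weak} holds. Then $\sum_ae^{sa}C_a<\infty$ for some $s>0$.
\end{proposition}

\begin{proof}
The implications $2\Rightarrow3\Rightarrow4$ did not use (R). So Lemmas \ref{beam} and \ref{moments} give
\[
w_1(0,l)=\Gamma_0\widehat\Gamma_{q-1,l}/\widehat\Gamma_{q,l}\to0 .
\]
Let $c_0=\Gamma_0^{q-2}$. Choose $l_0$ such that $\widehat\Gamma_{q,l}\ge(9/c_0)\widehat\Gamma_{q-1,l}$ for $l\ge l_0$, and then $s>0$ with $e^{sl_0}\le1+c_0/2$.

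Put $M_p=\E\exp(s\min(Z_p,t))$. Since $Z_q\le Z_{q-1}+A_q$,
\[
M_1M_{q-1}\ge M_q\ge(9/c_0)(M_{q-1}-1-c_0/2).
\]
The event $A_2=\dots=A_{q-1}=0$ shows that $M_{q-1}-1\ge c_0(M_1-1)$. If $M_1=2$, these inequalities give $2\ge9/(2+2c_0)\ge9/4$, which is false. As $M_1$ is continuous in $t$ and equals $1$ at $t=0$, it stays below $2$. Let $t\to\infty$.
\end{proof}

\subsection{Explicit spectra}

\begin{corollary}
Let $q\ge2$ and $C_l\asymp(l+1)^\alpha\exp(-\gamma l^\beta)$, with $\alpha\in\R$ and $\beta,\gamma>0$.
\begin{enumerate}
\item $\delta_l\to0$ if and only if $\beta=1$ and $\alpha>-1$. In that case
\[
\delta_l\asymp\begin{cases}l^{-1/2},&\alpha>-3/4,\\ l^{-1/2}\sqrt{\log l},&\alpha=-3/4,\\ l^{-2(\alpha+1)},&-1<\alpha<-3/4.\end{cases}
\]
\item Each of points 2--4 of Theorem \ref{weak} holds if and only if either $\beta=1$ and $\alpha\ge-3/2$, or $1<\beta<2$.
\end{enumerate}
\end{corollary}

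\begin{proof}
Proposition \ref{expo} excludes $\beta<1$. For $\beta\ge1$, (R) holds, and we use point 2 of Lemma \ref{conv}.

Let $\beta=1$ and $\eta=\alpha+3/2$. Then
\[
e^{\gamma a}g^{*p}(a)\asymp\begin{cases}(a+1)^{p\eta-1},&\eta>0,\\ (a+1)^{-1}\log^{p-1}(a+2),&\eta=0,\\ (a+1)^{\eta-1},&\eta<0.\end{cases}
\]
In these three cases, $\sup\pi$ has order $l^{-\min(\eta,1)}$, $1/\log l$ and $1$, respectively. If $\eta\le1/2$, then $\cE\ge l\pi(0)^2\ge c$. If $\eta>1/2$, then $\pi(a)\asymp\pi(l-a)\asymp(a+1)^{\eta-1}l^{-\eta}$ for $a\le l/2$. Therefore
\[
\cE^2\asymp l^{2-4\eta}\sum_{b\le l}(b+1)^{4\eta-4},
\]
which gives the stated rates.

Let $\beta>1$. The ratio in Lemma \ref{conv} is the law of $a_1+\dots+a_r$ when the compositions of $l$ receive weights $\prod g_{a_i}$. Uniformly over compositions,
\[
\sum a_i^\beta-q(l/q)^\beta\asymp l^{\beta-2}\sum(a_i-l/q)^2 .
\]
The power factors are comparable to a constant where $\max|a_i-l/q|\le l/2q$, and the other compositions have exponentially small mass.

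For $\beta<2$, comparison with discrete Gaussians of width $l^{1-\beta/2}$ gives $\sup\pi\asymp\omega_*^2\asymp l^{\beta/2-1}$. For $\beta\ge2$, a bounded number of compositions carry half of the mass, so $\sup\pi\asymp\omega_*^2\asymp1$. In both cases $\cE\ge c\sqrt l\,\omega_*^2\to\infty$.
\end{proof}

The upper bounds in point 1 also hold for the Sachs--Wolfe model $T+f_{NL}(T^2-1)$ considered in \cite{MP}, since it is a polynomial of degree two when $f_{NL}\neq0$.

\end{document}
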